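\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\G}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Top}{\mathrm{Top}}
\newcommand{\Mat}{\mathrm M}

\theoremstyle{plain}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{corollaryA}[theoremA]{Corollary}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\newtheorem*{convention*}{Convention}

\title{Topological and noncommutative rigidity of mapping tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

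\begin{document}

\begin{abstract}
We prove that the mapping torus of a free $\Z^d$-action on a finite-dimensional compact metrizable space is topologically rigid as a foliated space. More precisely, every leafwise homotopy equivalence onto it from a compact foliated space is leafwise homotopic to a homeomorphism, and the space of such homeomorphisms is weakly contractible. This holds for every $d$, and for all free $\R^d$-actions on finite-dimensional compacta. It strengthens the rigidity theorem of Guo, Proietti and Wang from an isomorphism of foliation $C^*$-algebras to an isomorphism of foliation groupoids, without assuming that the actions are minimal or that the map is basic. We also lift leafwise homotopy equivalences to $C^*$-algebras when the dimension is infinite, and we show that for $d\geq 7$ the homeomorphism cannot in general be made smooth along the leaves.
\end{abstract}

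\maketitle
\tableofcontents

\section*{Introduction}

The Borel conjecture asks whether a homotopy equivalence of closed aspherical manifolds can always be deformed to a homeomorphism. The same question makes sense for compact foliated spaces with contractible leaves, with maps and homotopies required to respect the leaves. For mapping tori, Guo, Proietti and Wang \cite{GPW} answered a noncommutative version of it, whose conclusion is an isomorphism of $C^*$-algebras. In this paper we answer the topological question itself.

Let us recall the setting. Let $\alpha$ be a free action of $\Z^d$ on a compact metrizable space $X$. The \emph{mapping torus}
\[
Y_\alpha=X\times_{\Z^d}\R^d
\]
carries a free $\R^d$-action, whose orbits are the leaves of a foliation. The foliation groupoid $\tilde\G_\alpha=\R^d\ltimes Y_\alpha$ is Morita equivalent to $\G_\alpha=\Z^d\ltimes X$, and the foliation $C^*$-algebra $C^*(\tilde\G_\alpha)$ is the stabilisation of
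\[
A_\alpha=C(X)\rtimes_\alpha\Z^d.
\]
The main theorem of \cite{GPW} concerns free minimal actions $\alpha,\beta$ on a space of finite covering dimension. It says that a leafwise homotopy equivalence $Y_\alpha\to Y_\beta$ lifts to isomorphisms of the crossed products and of the foliation $C^*$-algebras, provided that it is \emph{basic}, i.e.\ preserves the Bott class of the fundamental domain. The proof passes through the classification of $C^*$-algebras, and so gives no information on the spaces. We prove the following (see Theorem \ref{thm:main} in the text):

\begin{theoremA}\label{A}
Let $d\geq1$, and let $Y$ be a compact metrizable space of finite covering dimension with a free $\R^d$-action, for instance $Y=Y_\alpha$ with $\dim X<\infty$. Let $M$ be any compact foliated space with $d$-dimensional leaves. Then every leafwise homotopy equivalence $F\colon M\to Y$ is leafwise homotopic to a homeomorphism. The space of homeomorphisms leafwise homotopic to $F$ is weakly contractible; in particular, the homeomorphism is unique up to leafwise isotopy.
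\end{theoremA}

The action need not be minimal, $F$ need not be basic, and $M$ need not be a mapping torus. Freeness cannot be omitted: for $d\geq5$ the torus $\T^d$ has homeomorphisms that are homotopic but not isotopic to the identity \cite{Ha}.

Our approach is to view $F$ at a large scale. On each leaf it then becomes a finely controlled homotopy equivalence to $\R^d$, which the Chapman--Ferry theorem approximates by a homeomorphism. We patch these approximations using the Edwards--Kirby deformation theorem. Each round of patching loses accuracy, and the point is that the number of rounds is bounded in terms of $d$ and $\dim Y$, independently of the scale. Patching by local contractibility over a finite-dimensional base goes back to Dyer and Hamstrom \cite{DH}. The bound on the number of rounds comes from a variant of the long thin covers of \cite{BLR,KR,Sz,EFR}.

\begin{corollaryA}\label{B}
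Let $\alpha$ and $\beta$ be free $\Z^d$-actions on finite-dimensional compact metrizable spaces. The following are equivalent:
\begin{enumerate}[\upshape(a)]
\item $\G_\alpha$ and $\G_\beta$ are Morita equivalent;
\item $Y_\alpha$ and $Y_\beta$ are leafwise homotopy equivalent;
\item $\tilde\G_\alpha$ and $\tilde\G_\beta$ are isomorphic topological groupoids.
\end{enumerate}
Moreover, homotopy equivalent mapping tori of free Cantor $\Z^d$-systems are homeomorphic. The same holds for spaces of tilings of $\R^d$ of finite local complexity in which no tiling has a nonzero period.
\end{corollaryA}

The closest earlier results that we know of are the following. Clark, Hurder and Lukina \cite{CHL} pass from return equivalence to homeomorphism for equicontinuous matchbox manifolds, under hypotheses on their shape; see \cite{HL} for mapping class groups in that setting. Julien and Sadun \cite{JS} treat uniquely ergodic tiling spaces, where a cohomology class with invertible Ruelle--Sullivan matrix is realised by a homeomorphism. Attie and Cappell \cite{AC} formulate Borel conjectures for foliated manifolds with leaves of dimension at least five, as statements about assembly maps. They treat free $\R^d$-actions in their boundedly controlled theory, which classifies the leaves topologically. We do not use these results.

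At the level of $C^*$-algebras we can also allow infinite dimension, where the crossed products need not be classifiable. We identify $K_*(A_\alpha)$, $K_*(C^*(\tilde\G_\alpha))$ and $K^{*+d}(Y_\alpha)$ by Morita equivalence and Connes' Thom isomorphism.

\begin{theoremA}\label{C}
Let $\alpha,\beta$ be free $\Z^d$-actions on compact metrizable spaces of arbitrary dimension, and let $F\colon Y_\alpha\to Y_\beta$ be a leafwise homotopy equivalence. There is a unit $u_F\in K^0(Y_\alpha)$, which differs from its rank $\pm1$ by a torsion element, with the following properties.
\begin{enumerate}[\upshape(i)]
\item The map $u_FF^*$ is induced by an isomorphism $C^*(\tilde\G_\beta)\cong C^*(\tilde\G_\alpha)$.
\item If $\alpha$ is minimal, then $u_FF^*$ is induced by an isomorphism $A_\beta\cong A_\alpha$ if and only if it preserves the order unit.
\item If $\alpha$ is minimal and $F$ is basic, then $\Mat_k(A_\beta)\cong\Mat_k(A_\alpha)$ for some $k\geq1$. If in addition $d\leq2$, or $K_*(A_\alpha)$ is torsion-free, or $A_\alpha$ is $\mathcal Z$-stable, then $F^*$ is induced by an isomorphism $A_\beta\cong A_\alpha$.
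\end{enumerate}
\end{theoremA}

The $\mathcal Z$-stable case of (iii) contains the theorem of \cite{GPW}, and it is the only place where we use classification. That leafwise homotopy equivalences yield Morita equivalences is known for smooth foliations (see \cite{BR}). We add the computation of the induced map, and apply the stable rank theorem of Li and Niu \cite{LiN}.

Finally, the homeomorphism in Theorem \ref{A} cannot be improved to a leafwise diffeomorphism, even between two mapping tori.

\begin{theoremA}\label{D}
For every $d\geq7$ there are free $\Z^d$-actions $\alpha,\beta$ on $S^7\times\T^{2d}$ and a leafwise homotopy equivalence $Y_\alpha\to Y_\beta$ that is not leafwise homotopic to a leafwise diffeomorphism.
\end{theoremA}

Three points remain open. We do not know whether Theorem \ref{A} holds when $\dim Y=\infty$, whether one can always take $k=1$ in Theorem \ref{C}(iii), or whether Theorem \ref{D} holds for minimal actions.

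The paper is organised as follows. Section \ref{sec:prelim} fixes terminology and states the results from manifold topology that we need. Sections \ref{sec:models} and \ref{sec:straight} contain the technical work: the first constructs local approximations to $F$, and the second patches them. The theorems above are proved in Section \ref{sec:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic setup}

\begin{convention*}
We give $\R^d$ the maximum norm, and write $Q_r=[-r,r]^d$ and $Q_r^\circ=(-r,r)^d$. A \emph{free flow} is a compact metrizable space $Y$ with a free continuous $\R^d$-action, written $(y,t)\mapsto y+t$.
\end{convention*}

A \emph{compact foliated space} is a compact metrizable space with an atlas of charts $T\times\R^d$, where $T$ is locally compact, whose coordinate changes are locally of the form $(s,t)\mapsto(s'(s),t'(s,t))$. No differentiability is assumed. Leaves are given the leaf topology, in which they are second countable $d$-manifolds.

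A continuous map of foliated spaces is \emph{leafwise} if it sends each leaf into a leaf. A homotopy is \emph{leafwise} if it sends $L\times[0,1]$ into a leaf for each leaf $L$. A leaf meets a chart in countably many plaques, and a connected countable metric space is a point. Hence leafwise maps and homotopies locally send plaques into plaques, and they are continuous for the leaf topologies.

A \emph{transversal} to a free flow $Y$ is a locally compact separable metrizable space $T$ with a continuous map $T\to Y$, suppressed from the notation, such that
\[
T\times\R^d\to Y,\qquad (s,t)\mapsto s+t,
\]
is a local homeomorphism. Open subsets, translates and finite disjoint unions of transversals are transversals.

Every $y_0\in Y$ lies on a transversal. Indeed, choose a continuous $\psi\colon Y\to\R^d$ with $\psi(y_0+t)=t$ on $Q_2$, and convolve it along the flow with an even bump function supported in $Q_1$. By the implicit function theorem, the zero set of the result is a transversal near $y_0$. Thus $Y$ is a foliated space whose leaves are the orbits.

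Let $H\colon P\times[0,1]\to Y$ be a homotopy each of whose tracks lies in a leaf. Subdividing the tracks into pieces contained in charts, we see that
\begin{equation}\label{eq:lift}
H(p,\tau)=H(p,0)+a(p,\tau)
\end{equation}
for a unique continuous map $a$ to $\R^d$. This has two consequences. First, the maps leafwise homotopic to a leafwise map $F\colon M\to Y$ are exactly the maps $F+b$ with $b\in C(M,\R^d)$. We topologise them by the supremum norm of $b$. Second, a leafwise map $F$ between free flows has a continuous \emph{cocycle} $c$, defined by $F(y+t)=F(y)+c(y,t)$.

\subsection{Leafwise homotopy equivalences}

Let $F\colon M\to Y$ be a leafwise homotopy equivalence from a compact foliated space to a free flow. It induces a bijection of the sets of leaves. For $y\in Y$, let $L_y$ be the leaf of $M$ that $F$ sends into the orbit of $y$, and define
\[
f_y\colon L_y\to\R^d\qquad\text{by}\qquad F(m)=y+f_y(m).
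\]
Note that $L_{y+t}=L_y$ and $f_{y+t}=f_y-t$.

A proper map $f\colon L\to Z$ to a metric space is an \emph{$\eta$-equivalence} if there are a map $g\colon Z\to L$ and homotopies $fg\simeq\id$ and $gf\simeq\id$, such that the tracks of the first, and the $f$-images of the tracks of the second, have diameter at most $\eta$. When $Z=\R^d$, the map $g$ and both homotopies are then proper.

\begin{lemm}\label{lem:leaf}
\begin{enumerate}[\upshape(i)]
\item For a transversal $T$ to $Y$, let
\[
E_T=\{(s,m,t)\in T\times M\times\R^d: F(m)=s+t\}.
\]
The projection $E_T\to M$ is a local homeomorphism, and $E_T\to T\times\R^d$ is proper. The projection $E_T\to T$ is a topological submersion, whose fibre over $s$ is $L_s$ with its leaf topology.
\item There is $C>0$ such that $f_y$ is a $C$-equivalence for every $y\in Y$.
\end{enumerate}
\end{lemm}

\begin{proof}
Let $G$ be a leafwise homotopy inverse of $F$.

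(i) The first two projections are pullbacks of the local homeomorphism $T\times\R^d\to Y$ and of the proper map $F$, respectively. In charts at $m$ and $F(m)$, the map $F$ induces a germ $F_m$ on the transverse coordinates; define $G_y$ likewise. Put $y=F(m)$. The germs $G_yF_m$ and $F_{G(y)}G_y$ are the holonomies along the tracks of $m$ and $y$ under the two homotopies, so they are invertible. Thus $G_y$ has a left and a right inverse, and hence $F_m$ is invertible too. In a chart of $M$, the map $E_T\to T$ is the transverse coordinate followed by $F_m$. It is therefore a submersion whose fibres are locally plaques.

(ii) Each $f_y$ is proper, by (i) applied to a transversal through $y$. Put $g_y(t)=G(y+t)\in L_y$. By \eqref{eq:lift} we have $FG(y)=y+a(y)$ with $a$ continuous, so $f_yg_y(t)=t+a(y+t)$. The linear homotopy from this map to the identity has tracks of diameter at most $\|a\|$. If $H$ is a leafwise homotopy from $\id_M$ to $GF$, then $FH(m,\tau)=F(m)+a'(m,\tau)$ with $a'$ continuous. On $L_y$, the homotopy $H$ joins the identity to $g_yf_y$, and the $f_y$-images of its tracks have diameter at most $2\|a'\|$.
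\end{proof}

\subsection{Tools from manifold topology}

We use four theorems, each valid in every dimension. The first is the deformation theorem of Edwards and Kirby \cite[Theorem 5.1]{EK}. Spaces of embeddings have the compact-open topology.

\begin{theo}\label{thm:EK}
Let $U\subseteq\R^d$ be open, let $B\subseteq U$ be compact, and let $J,J'\subseteq\R^d$ be closed with $J\subseteq\operatorname{int}J'$. For every $\epsilon>0$ there are $\delta>0$ and a compact set $K\subseteq U$ with the following property. Every embedding $e\colon U\to\R^d$ with $|e-\id|\leq\delta$ and $e=\id$ on $J'\cap U$ admits an isotopy $(e^\tau)_{\tau\in[0,1]}$ through embeddings, continuous in $(e,\tau)$, such that
\[
e^0=e,\qquad |e^\tau-\id|\leq\epsilon,\qquad e^1=\id\text{ on }B,\qquad e^\tau=e\text{ on }(J\cap U)\cup(U\setminus K).
\]
\end{theo}

The second is a consequence of Siebenmann's union lemma \cite[Section 6]{Si}.

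\begin{theo}\label{thm:union}
Let $p\colon E\to T$ be a topological submersion of metrizable spaces whose fibres are $d$-manifolds. Let $W$ be a relatively compact open subset of $p^{-1}(s_0)$. Then there are an open neighbourhood $V$ of $s_0$ and an open embedding $V\times W\to E$ over $V$ that restricts to the inclusion over $s_0$.
\end{theo}

The third is the approximation theorem of Chapman and Ferry \cite{CF}. It was extended to $d=4$ in \cite{FW}, and to $d=2,3$ in \cite{Ja2,Ja3}, using the Poincar\'e conjecture for $d=3$. See \cite[Theorem 4.7]{LN} for the statement in all dimensions.

\begin{theo}\label{thm:CF}
For every $\epsilon>0$ there is $\eta>0$ such that every $\eta$-equivalence from a closed topological $d$-manifold to the round sphere $S^d$ is within distance $\epsilon$ of a homeomorphism.
\end{theo}

The last is the characterisation of Euclidean space due to Stallings, Siebenmann, Freedman, and C.~H.~Edwards, again using the Poincar\'e conjecture for $d=3$; see \cite{Gu}.

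\begin{theo}\label{thm:euclid}
A contractible $d$-manifold without boundary, which is simply connected at infinity if $d\geq3$, is homeomorphic to $\R^d$.
\end{theo}

\section{Local models}\label{sec:models}

Throughout this section and the next, $F\colon M\to Y$ is a leafwise homotopy equivalence from a compact foliated space with $d$-dimensional leaves to a free flow.

\subsection{Existence of models}

A model is a family of approximate inverses to the maps $f_s$, consisting of embeddings.

\begin{defi}
Let $O$ be a transversal and $0<\delta<1$. A \emph{$\delta$-model of radius $k$} over $O$ is a local homeomorphism $g\colon O\times Q_k^\circ\to M$ such that, with $g_s=g(s,\cdot)$:
\begin{itemize}
\item $g_s$ is an embedding into $L_s$ whose image contains $f_s^{-1}(Q_{k-1})$;
\item $f_sg_s(t)$ is continuous in $(s,t)$, and $|f_sg_s(t)-t|\leq\delta$.
\end{itemize}
\end{defi}

\begin{lemm}\label{lem:model}
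For every $\delta\in(0,1)$ there is $\eta(\delta)>0$, depending only on $\delta$ and $d$, with the following property. If $s_0$ is a point of a transversal $T$ and $f_{s_0}$ is an $\eta(\delta)$-equivalence, then some open neighbourhood of $s_0$ in $T$ carries a $\delta$-model of radius $22$.
\end{lemm}

\begin{proof}
Write $f\colon L\to\R^d$ for $f_{s_0}$, and suppose it is an $\eta$-equivalence. It is a proper homotopy equivalence, so the one-point compactification $L^+$ is a sphere by Theorem \ref{thm:euclid}. Inverse stereographic projection $\R^d\to S^d$ is Lipschitz. Hence $f^+\colon L^+\to S^d$ is an $\eta'$-equivalence, where $\eta'$ is a fixed multiple of $\eta$.

By Theorem \ref{thm:CF}, for small $\eta$ the map $f^+$ is as close as we wish to a homeomorphism $\varphi$. If it is close enough, then $g_0=\varphi^{-1}$ maps $Q_{23}$ into $L$ and satisfies
\[
|fg_0(t)-t|\leq\delta/2\ \text{ on }Q_{23},\qquad g_0(Q_{22}^\circ)\supseteq f^{-1}(Q_{21}).
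\]
The closeness required depends only on $\delta$ and $d$.

By Lemma \ref{lem:leaf}(i) and Theorem \ref{thm:union}, $g_0$ extends to an open embedding $\hat g\colon V\times Q_{23}^\circ\to E_T$ over a neighbourhood $V$ of $s_0$. Let $g$ be its composite with $E_T\to M$. After shrinking $V$, we have $|f_sg_s(t)-t|\leq\delta$ on $V\times Q_{22}$. Now consider the points $(s,m,t)\in E_T$ with $t\in Q_{21}$ that lie outside $\hat g(V\times Q_{22}^\circ)$. By properness their projection to $T$ is closed, and it does not contain $s_0$. Removing it from $V$ and restricting $g$ gives the model.
\end{proof}

\subsection{Covering by boxes}

Call a transversal $O$ \emph{separated} if $(s,t)\mapsto s+t$ is injective on $O\times Q_7$. The next proof follows the dimension induction of Kasprowski and R\"uping \cite{KR}.

\begin{prop}\label{prop:cover}
Suppose that $\dim Y\leq n$ and that every $f_y$ is an $\eta(\delta)$-equivalence. Put $N=33^d(n+1)$. Then there are separated transversals $O_1,\dots,O_N$, each carrying a $\delta$-model of radius $6$, and compact sets $S_k\subseteq O_k$, such that
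\[
Y=\bigcup_{k=1}^N(S_k+Q_1).
\]
\end{prop}

\begin{proof}
Choose a transversal $T$ and a compact set $Z_0\subseteq T$ with $Y=Z_0+Q_1$. Let $T_1$ be a compact neighbourhood of $Z_0$ in $T$. Since $T\to Y$ is locally injective, $\dim Z_0\leq n$. The two projections from
\[
\cR=\{(s,s',t)\in T\times T\times\R^d: s+t=s'\text{ in }Y\}
\]
to $T$ are local homeomorphisms. For $Z\subseteq T$, let $[Z]$ be the set of points of $T$ on the leaves through $Z$.

The part of $\cR$ where $s,s'\in T_1$ and $|t|\leq14$ is compact, so it has finitely many points over any given $s$. Using this, freeness and Lemma \ref{lem:model}, we see that every sufficiently small open neighbourhood $V\subseteq T_1$ of a point of $Z_0$ has the following properties:
\begin{enumerate}[(1)]
\item $V$ is separated and carries a $\delta$-model of radius $22$;
\item there are finitely many continuous maps $\gamma\colon V\to T$ with $\gamma(s)\in s+Q_{15}^\circ$, such that for $s\in V$ every point of $T_1$ lying in $s+Q_{14}$ is one of the points $\gamma(s)$.
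\end{enumerate}

\emph{Claim.} If $Z\subseteq Z_0$ is compact and $\dim Z\leq k$, then there is a separated open set $O\subseteq T$, carrying a $\delta$-model of radius $22$, such that the compact set $Z'=\{s\in Z:s\notin O+Q_{15}^\circ\}$ has dimension at most $k-1$.

The set $[Z]$ is a countable union of compact sets homeomorphic to subsets of $Z$. So $\dim[Z]\leq k$ by the countable sum theorem. We can therefore cover $Z$ by open sets $V_1,\dots,V_m$ satisfying (1), (2) and $\dim(\partial V_j\cap[Z])\leq k-1$; see \cite[Chapter III]{HW} for both facts. Let $\gamma_{jl}$ be the maps in (2) for $V_j$. Define open sets inductively by
\[
W_j=\{s\in V_j:\gamma_{jl}(s)\notin\overline{W_i}\text{ for all $l$ and all }i<j\},
\]
and let $O=\bigcup_jW_j$. By (1) and (2), the sets $W_j$ are pairwise disjoint and $O$ is separated. The models over the $W_j$ thus combine to a model over $O$.

Let $B=[\partial V_1\cup\dots\cup\partial V_m]$. A point of $\partial W_j$ either lies in $\partial V_j$, or is sent by some $\gamma_{jl}$ into $\partial W_i$ with $i<j$. By induction, $\partial W_j\subseteq B$ for all $j$. Now let $s\in V_j\setminus B$. Either $s\in W_j$, or some $\gamma_{jl}(s)$ lies in $\overline{W_i}\setminus B\subseteq W_i$. In both cases $s\in O+Q_{15}^\circ$. Hence $Z'\subseteq B$. It follows that $Z'$ is a countable union of compact sets, each carried homeomorphically into some $\partial V_j\cap[Z]$ by a local section of $\cR$. The sum theorem proves the claim.

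Apply the claim $n+1$ times, starting from $Z_0$. We obtain $n+1$ separated transversals $O$ such that the sets $O+Q_{16}^\circ$ cover $Y$. Let $O_1,\dots,O_N$ be their translates $O+v$, for $v\in\Z^d\cap Q_{16}$. If $g$ is the model over $O$, then $(s+v,t)\mapsto g(s,v+t)$ is a $\delta$-model of radius $6$ over $O+v$. The open sets $O_k+Q_1^\circ$ cover $Y$, and compactness provides the sets $S_k$.
\end{proof}

\section{Straightening along the leaves}\label{sec:straight}

We want to make $F$ agree with the inverse of a model on one family of boxes, without losing injectivity where it has already been achieved. We do this in two steps.

\subsection{Step 1: Families of maps on a cube}

The region where injectivity must be preserved varies with the transverse parameter, whereas Theorem \ref{thm:EK} concerns a fixed region. The next lemma removes this restriction.

\begin{lemm}\label{lem:straight}
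For all $\rho\in(0,1]$ and $\epsilon>0$ there is $\delta>0$ with the following property. Let $S$ be a compact metrizable space and $D\subseteq S\times Q_4$ a closed set. Let $w\colon S\times Q_5\to\R^d$ be continuous with $|w_s(x)-x|\leq\delta$, and suppose that $w_s$ is injective on $t+Q_\rho$ for all $(s,t)\in D$. Then there is a homotopy $(w^\tau)_{\tau\in[0,1]}$ with $w^0=w$ such that, for all $s$ and $\tau$:
\begin{enumerate}[\upshape(a)]
\item $|w_s^\tau(x)-x|\leq\epsilon$, and $w^\tau_s=w_s$ outside $Q_3$;
\item $w_s^1$ is the identity on $Q_2$;
\item $w_s^\tau$ is injective on $t+Q_{\rho/2}$ whenever $(s,t)\in D$.
\end{enumerate}
\end{lemm}

\begin{proof}
Put $m=7^d$, $r=\rho/(12m)$, $\rho_j=\rho-6jr$ and $r_j=(2-j/m)r$. Divide $r\Z^d\cap Q_2$ into its residue classes $\Lambda_1,\dots,\Lambda_m$ modulo $7r\Z^d$. For each $j$, the open cubes $U_z=z+Q_{3r}^\circ$ with $z\in\Lambda_j$ have disjoint closures, contained in $Q_3$. Let
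\[
I_j=(\Lambda_1\cup\dots\cup\Lambda_j)+Q_{r_j},\qquad J_j=(\Lambda_1\cup\dots\cup\Lambda_{j-1})+Q_{r_j}.
\]
Then $I_0=\varnothing$, $I_m\supseteq Q_2$ and $J_j\subseteq\operatorname{int}I_{j-1}$. For $z\in\Lambda_j$ we will apply Theorem \ref{thm:EK} to
\[
(U,B,J,J')=(U_z,\,z+Q_{r_j},\,J_j,\,I_{j-1}).
\]
There are finitely many $z$. We may therefore choose $\delta=\epsilon_0\leq\epsilon_1\leq\dots\leq\epsilon_m=\epsilon$, from the top down, so that for $z\in\Lambda_j$ the theorem applies to embeddings within $\epsilon_{j-1}$ of the identity and gives isotopies within $\epsilon_j$ of it.

The homotopy is a concatenation of $m$ stages. At the start of stage $j$ we have a family, still written $w$, which is within $\epsilon_{j-1}$ of the identity, is the identity on $I_{j-1}$, and is injective on $t+Q_{\rho_{j-1}}$ for $(s,t)\in D$. We deform it only inside the cubes $U_z$ with $z\in\Lambda_j$. Fix such a $z$, and consider the closed set
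\[
S_z=\{s\in S:\text{there is $t$ with }(s,t)\in D\text{ and }|t-z|\leq\rho_{j-1}-3r\}.
\]
For $s\in S_z$, the map $w_s$ is injective on $\overline{U_z}$. We prescribe $w_s^\tau(x)$ on three closed subsets of $S\times[0,1]\times\overline{U_z}$:
\begin{itemize}
\item where $s\in S_z$, it is the isotopy of Theorem \ref{thm:EK};
\item where $\tau=0$ or $x\in\partial U_z\cup J_j$, it is $w_s(x)$;
\item where $\tau=1$ and $x\in z+Q_{r_j}$, it is $x$.
\end{itemize}
These prescriptions agree on overlaps, and all satisfy $w^\tau_s(x)-x\in Q_{\epsilon_j}$. By Tietze's theorem they extend to $S\times[0,1]\times\overline{U_z}$ with the same bound. Doing this for every $z\in\Lambda_j$ defines stage $j$, and at its end the family is the identity on $I_j$.

It remains to show that $w_s^\tau$ is injective on $t+Q_{\rho_j}$ for $(s,t)\in D$. If $\overline{U_z}$ meets $t+Q_{\rho_j}$, then $|t-z|\leq\rho_{j-1}-3r$. So $s\in S_z$, and $\overline{U_z}$ lies in $t+Q_{\rho_{j-1}}$, where $w_s$ is injective. On such a cube $U_z$, the maps $w_s^\tau$ and $w_s$ are embeddings that agree outside a compact subset. By the Jordan--Brouwer theorem they have the same image. Replacing $w_s$ by $w_s^\tau$ on these disjoint cubes therefore gives an injective map on $t+Q_{\rho_{j-1}}$, and this map agrees with $w_s^\tau$ on $t+Q_{\rho_j}$. Since $\rho_m=\rho/2$, the proof is complete.
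\end{proof}

\subsection{Step 2: One transversal at a time}

For $b\in C(M,\R^d)$ and $m\in L_y$ we have $(F+b)(m)=y+(f_y+b)(m)$. We say that $b$ is \emph{$\rho$-injective over} a set $D\subseteq Y$ if $f_y+b$ is injective on $f_y^{-1}(Q_\rho)$ for every $y\in D$. The function $\mu$ below is needed only for the uniqueness part of Theorem \ref{A}; for existence one takes $\mu=1$.

\begin{prop}\label{prop:step}
For all $\rho\in(0,1]$ and $\epsilon>0$ there is $\delta=\delta(\rho,\epsilon)\in(0,\epsilon)$, depending otherwise only on $d$, with the following property. Suppose given:
\begin{itemize}
\item a separated transversal $O$ with a $\delta$-model of radius $6$, and a compact set $S\subseteq O$;
\item a closed set $D\subseteq Y$, and a continuous function $\mu\colon Y\to[0,1]$ that is constant on leaves and equals $1$ outside $D$;
\item a map $b\in C(M,\R^d)$ with $\|b\|\leq\delta$ that is $\rho$-injective over $D$.
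\end{itemize}
Then there is $b'\in C(M,\R^d)$ with $\|b'\|\leq\epsilon$ that is $\rho/8$-injective over $D\cup(S+Q_1)$ and agrees with $b$ where $\mu\circ F=0$.
\end{prop}

\begin{proof}
Take $\delta\leq\min(\rho/8,\epsilon/2)$ such that $2\delta$ is at most the constant given by Lemma \ref{lem:straight} for $(\rho/2,\epsilon/2)$. Let $g$ be the model. If $g(s,t)=g(s',t')=m$, then $s+f_s(m)=s'+f_{s'}(m)$ with $f_s(m),f_{s'}(m)\in Q_7$. As $O$ is separated, $s=s'$, and hence $t=t'$. So $g$ is an open embedding.

Choose a continuous $\chi\colon O\to[0,1]$ with compact support $S'$ and $\chi=1$ on $S$. Put
\[
w_s=(f_s+b)g_s\ \text{ on }Q_5\quad(s\in S'),\qquad D'=\{(s,t)\in S'\times Q_4:s+t\in D\}.
\]
Then $|w_s(x)-x|\leq2\delta$. For $(s,t)\in D'$ we have $g_s(t+Q_{\rho/2})\subseteq f_{s+t}^{-1}(Q_\rho)$, so $w_s$ is injective on $t+Q_{\rho/2}$. Let $w^\tau$ be the homotopy of Lemma \ref{lem:straight}. Define $b'$ by
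\[
(f_s+b')g_s=w_s^{\chi(s)\mu(s)}\ \text{ on }Q_5\quad(s\in S'),
\]
and by $b'=b$ outside $g(S'\times Q_5)$. The difference $b'-b$ is supported in the compact set $g(S'\times Q_3)$. It is continuous because $g$ is an open embedding and $\chi$ vanishes on $\partial S'$. Also $\|b'\|\leq\epsilon/2+\delta\leq\epsilon$, and $b'=b$ where $\mu\circ F=0$.

Let $y\in D\cup(S+Q_1)$ and $K=f_y^{-1}(Q_{\rho/8})$. We show that $f_y+b'$ is injective on $K$. Suppose first that $y\notin S'+Q_4$. Then $y\in D$, and $K$ does not meet $g(S'\times Q_3)$, because $3+\delta+\rho/8\leq4$. So $b'=b$ on $K$ and we are done.

Otherwise $y=s+t$ for a unique $(s,t)\in S'\times Q_4$. Then
\[
K=f_s^{-1}(t+Q_{\rho/8})\subseteq g_s(t+Q_{\rho/4}),
\]
and it suffices to show that $w_s^{\chi(s)\mu(s)}$ is injective on $t+Q_{\rho/4}$. If $y\in D$, this is Lemma \ref{lem:straight}(c). If $y\notin D$, then $s\in S$, $t\in Q_1$ and $\chi(s)\mu(s)=1$, so it follows from Lemma \ref{lem:straight}(b).
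\end{proof}

\section{Main results and applications}\label{sec:main}

\subsection{Topological rigidity of mapping tori}

We can now prove Theorem \ref{A}, in the following form.

\begin{theo}\label{thm:main}
Let $F\colon M\to Y$ be a leafwise homotopy equivalence from a compact foliated space with $d$-dimensional leaves to a free flow of finite covering dimension. Then
\[
\mathcal H(F)=\{b\in C(M,\R^d):F+b\text{ is a homeomorphism}\}
\]
is nonempty and weakly contractible.
\end{theo}

\begin{proof}
We first prove a relative existence statement. Let $D_0\subseteq Y$ be a closed set, possibly empty, such that $f_y$ is injective for all $y\in D_0$. Let $\mu\colon Y\to[0,1]$ be continuous, constant on leaves, and equal to $1$ outside $D_0$. We claim that some $b\in\mathcal H(F)$ vanishes where $\mu\circ F=0$.

Let $N=33^d(\dim Y+1)$ and $\rho_k=8^{-k}$. Define constants from the top down by
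\[
\epsilon_N=\rho_N/2,\qquad \epsilon_{k-1}=\delta(\rho_{k-1},\epsilon_k),
\]
using Proposition \ref{prop:step}. They depend only on $d$ and $\dim Y$. Now replace the action on $Y$ by $(y,t)\mapsto y+Rt$. This leaves the foliation unchanged and divides each $f_y$ by $R$. By Lemma \ref{lem:leaf}(ii), for large $R$ every $f_y$ becomes an $\eta(\epsilon_0)$-equivalence. Proposition \ref{prop:cover} then gives transversals $O_k$ with $\epsilon_0$-models, and compact sets $S_k\subseteq O_k$, for $1\leq k\leq N$.

Put $D_k=D_{k-1}\cup(S_k+Q_1)$, so that $D_N=Y$. The map $b_0=0$ is $\rho_0$-injective over $D_0$. Since $\epsilon_0\leq\epsilon_{k-1}$, Proposition \ref{prop:step} yields successively maps $b_k$ with $\|b_k\|\leq\epsilon_k$ that are $\rho_k$-injective over $D_k$ and vanish where $\mu\circ F=0$. Let $b=b_N$.

Suppose that $(F+b)(m)=(F+b)(m')$, and put $y=F(m)$. Then $m,m'\in L_y$, $f_y(m)=0$ and $|f_y(m')|\leq2\|b\|\leq\rho_N$. Hence $m=m'$, and $F+b$ is injective. Each $f_y+b\colon L_y\to\R^d$ is thus a proper injection of $d$-manifolds. Its image is closed, and open by invariance of domain, so it is onto. Therefore $F+b$ is a continuous bijection of compact spaces. This proves the claim, and the case $D_0=\varnothing$ shows that $\mathcal H(F)\neq\varnothing$.

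Now let $p\mapsto b_p$ be a map from the boundary of the Euclidean unit ball $\mathbb D^k$ to $\mathcal H(F)$. Extend it to a map $\mathbb D^k\to C(M,\R^d)$ that is constant along radii for $\|p\|\geq1/2$. The map
\[
M\times\mathbb D^k\to Y\times\mathbb D^k,\qquad(m,p)\mapsto(F(m)+b_p(m),p),
\]
is a leafwise homotopy equivalence, where $\R^d$ acts trivially on $\mathbb D^k$. Apply the claim to it, with $D_0=Y\times\{\|p\|\geq1/2\}$ and $\mu=\min(1,2-2\|p\|)$. The result is an extension of the given map to $\mathbb D^k\to\mathcal H(F)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{B}]
Suppose (a) holds. Then $\tilde\G_\alpha$ and $\tilde\G_\beta$ are Morita equivalent. That is, there is a space $Z$ with two commuting free and proper $\R^d$-actions, whose quotient maps $\pi\colon Z\to Y_\alpha$ and $\pi'\colon Z\to Y_\beta$ are each equivariant for the other action. Both maps are principal $\R^d$-bundles, so they have sections $j$ and $j'$. The maps $j\pi$ and $j'\pi'$ are homotopic to $\id_Z$ along the fibres. Hence $\pi'j$ and $\pi j'$ are leafwise homotopy inverses, which gives (b).

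If (b) holds, Theorem \ref{thm:main} gives a leafwise homeomorphism $F\colon Y_\alpha\to Y_\beta$. It is bijective on the sets of leaves, so its inverse is leafwise too. If $c$ is the cocycle of $F$, then $(y,t)\mapsto(F(y),c(y,t))$ is an isomorphism $\tilde\G_\alpha\to\tilde\G_\beta$. Thus (b) implies (c), and (c) clearly implies (a).

The spaces in the last two assertions are free flows with totally disconnected transversals. They have dimension $d$, and their leaves are their path components. All maps and homotopies between them are therefore leafwise, and Theorem \ref{thm:main} applies.
\end{proof}

\subsection{Noncommutative rigidity in arbitrary dimension}

We use three standard properties of Connes' Thom isomorphism \cite{Co,FS}. It is natural for equivariant Morita equivalences. For an action of $\R^d\times\R^d$, it is the composite of the isomorphisms for the two factors, in either order. For the translation action on $C(Y)\otimes C_0(\R^d)$, it is inverse to the Bott map. The last two hold up to a sign that depends only on $d$.

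By \cite[Subsection 2.2]{GPW}, the order unit $[1]\in K_0(A_\alpha)$ corresponds to the Bott class of the fundamental domain in $K^d(Y_\alpha)$. That computation does not use the dimension of $X$. Thus $F$ is basic exactly when $F^*[1]=[1]$.

\begin{proof}[Proof of Theorem \ref{C}]
Let $G$ be a leafwise homotopy inverse of $F$, and let $c,c'$ be the cocycles of $F,G$. Write $GF(y)=y+a(y)$ and $FG(y')=y'+a'(y')$. On $Z=Y_\alpha\times\R^d$ define commuting $\R^d$-actions by
\[
\lambda_s(y,v)=(y+s,\,v-c(y,s)),\qquad\kappa_t(y,v)=(y,\,v+t).
\]
Let $\pi$ and $\nu$ be the two coordinate projections of $Z$, and put
\[
\pi'(y,v)=F(y)+v,\qquad\sigma(y,v)=-a(y)-c'(F(y),v).
\]
Then $y=G(\pi'(y,v))+\sigma(y,v)$. It follows that $\pi'\lambda_s=\pi'$ and $\sigma\lambda_s=\sigma+s$, and that $(\pi',\sigma)\colon Z\to Y_\beta\times\R^d$ is a homeomorphism with inverse $(y',s)\mapsto\lambda_s(G(y'),-a'(y'))$. So $\kappa$ and $\lambda$ are free and proper, with quotient maps $\pi$ and $\pi'$, each equivariant for the other action.

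By Green's imprimitivity theorem \cite[Chapter 4]{Wi}, both $C^*(\tilde\G_\alpha)$ and $C^*(\tilde\G_\beta)$ are Morita equivalent to $C_0(Z)\rtimes\R^{2d}$. Let $\Psi\colon K_*(A_\beta)\to K_*(A_\alpha)$ be induced by the composite equivalence. Let $\mathbf b\in K^d(\R^d)$ be the Bott class. By the properties recalled above, the Thom isomorphisms turn the two equivalences, up to sign, into the Bott isomorphisms
\[
x\mapsto\pi^*x\cdot\nu^*\mathbf b\qquad\text{and}\qquad x'\mapsto\pi'^*x'\cdot\sigma^*\mathbf b
\]
from $K^*(Y_\alpha)$ and $K^*(Y_\beta)$ to the compactly supported $K$-theory of $Z$. In particular $\sigma^*\mathbf b=\pi^*u\cdot\nu^*\mathbf b$ for a unique $u\in K^0(Y_\alpha)$. Since $\pi'$ is homotopic to $F\pi$, we obtain
\[
\Psi=u_FF^*,\qquad\text{where }u_F=\pm u.
\]
As $\Psi$ is onto, $u_F$ is a unit, so its rank takes the values $\pm1$. The Chern character of $\sigma^*\mathbf b$ is concentrated in degree $d$, so that of $u$ is concentrated in degree $0$. Hence $u_F$ differs from its rank by a torsion element.

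(i) The two foliation $C^*$-algebras are separable and stable. By \cite{BGR}, the Morita equivalence between them is implemented by an isomorphism.

(ii) The equivalence identifies $A_\beta$ with a full corner $p\,\Mat_l(A_\alpha)\,p$, where $[p]=\Psi[1]$. Li and Niu \cite{LiN} proved that the crossed product of any free minimal $\Z^d$-action on a compact metrizable space has stable rank one, and hence cancellation of projections. So if $k\Psi[1]=k[1]$ for some $k\geq1$, then $p^{\oplus k}$ is equivalent to the unit of $\Mat_k(A_\alpha)$. This gives an isomorphism $\Mat_k(A_\beta)\cong\Mat_k(A_\alpha)$ inducing $\Psi$. The case $k=1$ proves one implication, and the other is clear.

(iii) Now $Y_\alpha$ is connected, so the rank of $u_F$ is constant. Since $F$ is basic, $[p]=u_F[1]$. Evaluating a tracial state on $p$ shows that the rank is $+1$. Thus $u_F-1$ is torsion. If $k$ is its order, then $k\Psi[1]=k[1]$, and the first assertion follows from the proof of (ii).

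If $K_*(A_\alpha)$ is torsion-free, then $u_F=1$ and (ii) applies. The same is true if $d\leq2$. Indeed, $u$ depends only on the homotopy class of the family of degree $\pm1$ self-maps of $S^{d-1}$ obtained by restricting $\sigma(y,\cdot)$ to a large sphere. For $d\leq2$ the space of such maps retracts by deformation onto $O(d)$. Elements of $U(1)=SO(2)$ preserve the Bott class, in families, so $u=\pm1$.

Finally, suppose that $A_\alpha$ is $\mathcal Z$-stable. Then both $A_\alpha$ and its corner $A_\beta$ are classified by the Elliott invariant; see \cite[Subsection 1.3]{GPW} and the references there. The Morita equivalence gives a bijection of the cones of traces that is compatible with $\Psi$. It preserves tracial states, because $\Psi[1]-[1]$ is torsion. It is also compatible with $F^*$, because $\Psi-F^*$ takes torsion values. The order on $K_0$ is determined by traces, and $F^*[1]=[1]$. So $F^*$ is part of an isomorphism of Elliott invariants, and it lifts.
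\end{proof}

\begin{rema}
The condition on the order unit in (ii) is not automatic. Exchanging the coordinates of $\T^2$ identifies the Kronecker foliations of slopes $\sqrt2$ and $1/\sqrt2$, but the corresponding rotation algebras are not isomorphic \cite{Ri}.
\end{rema}

\subsection{Failure of smooth rigidity}

A \emph{leafwise diffeomorphism} of free flows is a leafwise homeomorphism whose cocycle $c(y,t)$ is differentiable in $t$, with an invertible derivative that is continuous in $(y,t)$. Let $\Top(d)$ be the group of homeomorphisms of $\R^d$ fixing $0$.

\begin{lemm}\label{lem:exotic}
For $d\geq7$ there are an action of $\R^d$ on $P=S^7$ and a continuous map $P\to\Top(d)$, $p\mapsto\phi_p$, such that:
\begin{enumerate}[\upshape(a)]
\item the maps $\phi_p$ are uniformly bi-Lipschitz, and $\phi_p(s+t)=\phi_p(s)+\phi_{p+s}(t)$;
\item $p\mapsto\phi_p$ is not homotopic to a map into $GL_d(\R)$.
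\end{enumerate}
\end{lemm}

\begin{proof}
Suppose first that $d=7$. By Milnor \cite{Mi}, some orientation-preserving diffeomorphism $\psi$ of $S^6$ does not extend to a diffeomorphism of the ball. Its cone $\phi(r\theta)=r\psi(\theta)$ is a bi-Lipschitz homeomorphism of $\R^7$, and a diffeomorphism away from $0$. For $x\in\R^7$ put $\phi_x(t)=\phi(x+t)-\phi(x)$.

Regard the northern hemisphere of $P$ as the radial compactification of $\R^7$. The derivative $D\phi$ is homogeneous of degree zero. So $x\mapsto\phi_x$ extends continuously to the equator, by $\theta\mapsto D\phi(\theta)$. Since $\pi_6(SO(7))=0$, it extends further over the southern hemisphere with values in $GL_7(\R)$. Let $\R^7$ act by translation on the open northern hemisphere and trivially elsewhere. This action is continuous, and (a) holds.

For (b), consider the composite $P\to\Top(7)\to\Top/O$. It is constant on the southern hemisphere, and on the northern hemisphere it is the topological derivative of $\phi$ modulo linear maps. It is therefore the map that classifies, relative to a neighbourhood of infinity, the smooth structure on $\R^7$ pulled back by $\phi$. Under the isomorphism $\pi_7(\Top/O)\cong\Theta_7$ of smoothing theory \cite[Essays IV and V]{KS}, it corresponds up to sign to the twisted sphere $\mathbb D^7\cup_\psi\mathbb D^7$. This sphere is exotic, so the composite is not null-homotopic, and (b) follows.

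For $d>7$, take $\phi_p\times\id_{\R^{d-7}}$ and let $\R^{d-7}$ act trivially on $P$. The map to $\Top/O$ is unchanged.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
On $Y=P\times\T^d\times\T^d\times\T^d$ define two actions of $\R^d$ with the same orbits. For $y=(p,u,v,z)$, put
\[
y+t=(p+t,\;u+t,\;v+\phi_p(t),\;z+\sqrt2\,t),\qquad y\oplus t=y+\phi_p^{-1}(t).
\]
Both are actions by Lemma \ref{lem:exotic}(a), and the coordinates $u$ and $z$ show that both are free. The map $u\colon Y\to\T^d$ is equivariant for the first action, and $v$ is equivariant for the second. So $(Y,+)$ and $(Y,\oplus)$ are the mapping tori $Y_\alpha$ and $Y_\beta$ of free $\Z^d$-actions on $\{u=0\}$ and $\{v=0\}$. Each of these spaces is $S^7\times\T^{2d}$.

The identity of $Y$ is a leafwise homeomorphism $Y_\alpha\to Y_\beta$ with cocycle $(y,t)\mapsto\phi_p(t)$. Suppose it is leafwise homotopic to a leafwise diffeomorphism $y\mapsto y\oplus b(y)$. The cocycle of the latter is
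\[
h_y(t)=\phi_p(t)+b(y+t)-b(y),
\]
and $y\mapsto h_y$ is a continuous map to $\Top(d)$. The homeomorphisms $k_y=\phi_p^{-1}h_y$ move points by a uniformly bounded amount. Letting $\tau\to0$ in $t\mapsto\tau k_y(t/\tau)$ therefore deforms them to the identity, continuously in $y$. So $y\mapsto h_y$ is homotopic to $y\mapsto\phi_p$. On the other hand, letting $\tau\to0$ in $t\mapsto h_y(\tau t)/\tau$ deforms $y\mapsto h_y$ into $GL_d(\R)$. Restricting to $P\times\{(0,0,0)\}$ contradicts Lemma \ref{lem:exotic}(b).
\end{proof}

\end{document}
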